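\documentclass[11pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\polylog}{\operatorname{polylog}}

\begin{document}
\title{Deletion Correcting Codes\\from Shared References}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a constant number of errors that include deletions, the best known binary codes spend nearly $2\log n$ redundant bits per error, twice the amount required by sphere packing. In this paper, parity symbols are computed relative to a random reference, which is drawn so that confusable codewords always share it. Two improvements follow. First, two deletions and $s$ substitutions can be corrected with $(\sqrt s+2)^2\log n+O(\log\log n)$ redundant bits, where the best previous coefficient was $2s+3$. More generally, the optimal redundancy for $t$ insertions or deletions and $s$ substitutions is $(1+o(1))s\log n$ whenever $t=o(s)$ and $s=n^{o(1)}$. Second, correcting $t$ deletions is reduced to a problem in the Hamming metric at a cost of $t\log n+O(\log\log n)$ bits. This yields five deletion correcting codes with redundancy $\frac{47}{6}\log n+O(\log\log n)$, improving on the coefficient $9$. Both results are existential.
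\end{abstract}

\section{Introduction}
A set of $n$-bit sequences is a \textit{$(t,s)$-code} if no sequence can be obtained from two of its members by at most $t$ insertions and deletions in total and at most $s$ substitutions. Its \textit{redundancy} is $n$ minus the logarithm of its size, where logarithms are in base $2$. A \textit{$t$-deletion code} is a set in which no two members have a common subsequence of length $n-t$, which is the same as a $(t,0)$-code~\cite{Lev}.

Levenshtein~\cite{Lev} showed that for constant $t$ the least redundancy of a $t$-deletion code lies between $t\log n-O(1)$ and $2t\log n+O(1)$, and that the Varshamov--Tenengolts code~\cite{VT} attains the lower bound for $t=1$. Efficient codes with logarithmic redundancy for every $t$ first appeared in~\cite{BGZ}. For two deletions, the coefficient of $\log n$ was brought to $8$ in~\cite{GS}, to $7$ by Sima, Raviv, and Bruck~\cite{SRB}, and to $4$ by Guruswami and H{\aa}stad~\cite{GH}.

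Recent work treats deletions and substitutions together. The greedy coefficient $2(t+s)$ of~\cite{SW} was attained explicitly in~\cite{GSY,BWHV}. En Gad lowered it to $2(t+s)-1$ for $t+s\ge2$, first existentially~\cite{EG1} and then with polynomial time algorithms~\cite{EG2}. To the best of our knowledge, this is the smallest published coefficient for $t\ge 2$. Thus, BCH codes~\cite{BCH} correct substitutions at $\log n$ bits each, whereas this price doubles once the code must also correct two deletions. Our first result shows that the doubling is unnecessary.

\begin{theorem}\label{theorem:mixed}
Let $t,s\ge1$ and $R\ge2$ be integers, and let $L\triangleq8(s+R)+\lceil24\ln n\rceil$ and $\ell\triangleq2tL$. If $4\ell\le\sqrt n$, then there exists a $(t,s)$-code of length $n$ with redundancy at most
\begin{equation}\label{equation:mixed}
\left(s+t+tR+\frac{2s}{R}\right)\log n+2s\log(8\ell)+s+tR+2 .
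\end{equation}
\end{theorem}

\begin{corollary}\label{corollary:optimal}
For constants $s\ge t\ge1$ there exist $(t,s)$-codes with redundancy at most
\[
(\sqrt s+\sqrt{2t})^2\log n+O(\log\log n).
\]
If $1\le t=o(s)$ and $s=n^{o(1)}$, then the least redundancy of a $(t,s)$-code is $(1+o(1))s\log n$.
\end{corollary}
\begin{proof}
Take $R=\lceil\sqrt{2s/t}\rceil$, so that $tR+2s/R\le2\sqrt{2st}+t$. This gives the first claim. In the second regime $\log\ell=o(\log n)$, and so~\eqref{equation:mixed} is $(1+o(1))s\log n$. The Hamming bound gives the matching lower bound $\log\binom ns\ge s\log(n/s)$.
\end{proof}

For two deletions, the choice $R=4$ already gives the coefficient $3s/2+10$, which is less than $2s+3$ for every $s\ge15$. Our second result concerns deletions alone.

\begin{theorem}\label{theorem:five}
There exist $5$-deletion codes of length $n$ with redundancy $\frac{47}{6}\log n+O(\log\log n)$.
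\end{theorem}

It follows from a reduction that holds for every $t$. Let $Q_t(n,q)$ be the least number of colors in a coloring of $[q]^n$ in which distinct vectors at Hamming distance at most $t$ have distinct colors. Note that this distance is $t$ rather than $2t$.

\begin{theorem}\label{theorem:reduction}
For every constant $t$ there is a constant $C$ such that, for all large $n$ and all $q\ge(\log n)^C$, there exists a $t$-deletion code of length $n$ with redundancy at most
\[
t\log n+\log Q_t(n,q)+O(\log\log n).
\]
\end{theorem}

The natural goal is the sphere-packing coefficient $t+s$ for all $t$ and $s$, and we do not reach it. In particular, we do not improve on~\cite{EG1} for two deletions with few or no substitutions. Moreover, in contrast with~\cite{SRB,EG2}, our codes come with no efficient encoder or decoder.

The parity checks of~\cite{SRB} are fixed functions of the codeword. Ours also depend on a \textit{reference}, which is a noisy description of the codeword. The reference is far too long to be transmitted, and the remainder of this section explains why it need not be.

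Call two distinct $n$-bit sequences \textit{confusable} if they cannot belong to the same code, and let $N[\bx]$ consist of $\bx$ and the sequences that are confusable with it. A \textit{reference system} consists of a finite set of references $\bc$, of weights $W(\bc|\bx)\ge0$ with $\sum_\bc W(\bc|\bx)\le1$, and of a set $\cG_\bc\subseteq\{0,1\}^n$ for each $\bc$. Its \textit{mass} and its \textit{spread} are
\[
\mu\triangleq2^{-n}\sum_\bc\sum_{\bx\in\cG_\bc}W(\bc|\bx)\qquad\mbox{and}\qquad
\kappa\triangleq\max_\bx\sum_\bc\max_{\by\in N[\bx]}W(\bc|\by).
\]

\begin{lemma}\label{lemma:reference}
If every $\cG_\bc$ can be colored with $Q$ colors so that confusable sequences have distinct colors, then there exists a code of size at least $\mu2^n/(\kappa Q)$.
\end{lemma}
\begin{proof}
Let $W^*(\bc|\bx)\triangleq\max_{\by\in N[\bx]}W(\bc|\by)$, and draw independent exponential variables $T_\bc$ of rate $1$. Say that $\bx$ \textit{picks} $\bc$ if $\bx\in\cG_\bc$ and
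\[
\frac{T_\bc}{W(\bc|\bx)}<\frac{T_{\bc'}}{W^*(\bc'|\bx)}\quad\mbox{for all }\bc'\ne\bc,
\]
where division by zero gives $\infty$. For $\bx\in\cG_\bc$ with $W(\bc|\bx)>0$, this event has probability
\[
\frac{W(\bc|\bx)}{W(\bc|\bx)+\sum_{\bc'\ne\bc}W^*(\bc'|\bx)}\ge\frac{W(\bc|\bx)}{\kappa}.
\]
Suppose that $\bx$ picks $\bc$ and that $\by\in N[\bx]$ picks $\bc'\ne\bc$. Since $W^*(\bc'|\bx)\ge W(\bc'|\by)$, we get $T_\bc/W(\bc|\bx)<T_{\bc'}/W(\bc'|\by)$. By symmetry the reverse inequality holds as well, a contradiction. Hence a sequence picks at most one reference, and confusable sequences never pick different ones.

For some outcome, at least $\mu2^n/\kappa$ sequences pick a reference. Give each of them its color in the set $\cG_\bc$ that it picked, and keep the most frequent color.
\end{proof}

\begin{remark}
The proof combines two known ideas, namely correlated sampling~\cite{KT,Hol} and ball carving in a random order~\cite{CKR,MN}. The work lies in finding references of small spread for which the sets $\cG_\bc$ are easy to color.
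\end{remark}

\section{Outline}
Hamming distance is denoted by $d_H$. We use the following property of BCH syndromes~\cite{BCH}.
\begin{equation}\label{equation:BCH}
\parbox{0.85\textwidth}{The set $\{0,1\}^M$ has a coloring with at most $(2M)^T$ colors in which distinct vectors at Hamming distance at most $2T$ have distinct colors.}
\end{equation}

An \textit{alignment} of $\bx,\by\in\{0,1\}^n$ is a lattice path from $(0,0)$ to $(n,n)$ with steps $(1,1)$, $(1,0)$, and $(0,1)$. A diagonal step that ends at $(i,j)$ \textit{matches} $x_i$ with $y_j$, and it is a \textit{mismatch} if $x_i\ne y_j$. The other steps are \textit{gaps}. If $\bx$ and $\by$ are confusable under $(t,s)$ errors, match two bits whenever they give rise to the same bit of the common output. This yields an alignment with at most $t$ gaps of each type and at most $2s$ mismatches.

For Theorem~\ref{theorem:mixed}, the reference is a copy of the codeword with a sparse set of flipped bits. Relative to it, insertions and deletions act as a few substitutions.

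\begin{lemma}\label{lemma:sparse}
Under the assumptions of Theorem~\ref{theorem:mixed}, there is a reference system for $(t,s)$ errors with mass at least $1/2$ and spread at most $2(2n^2)^t(8\ell n^{1/R})^{2s}$, such that any confusable $\bx,\by\in\cG_\bc$ satisfy
\[
d_H(\bx,\by)\le2s+2t(R-1).
\]
\end{lemma}

\begin{proof}(of Theorem~\ref{theorem:mixed})
By Lemma~\ref{lemma:sparse} and~\eqref{equation:BCH}, Lemma~\ref{lemma:reference} applies with $Q=(2n)^{s+t(R-1)}$. The resulting redundancy is at most $\log(2\kappa Q)$, which is at most~\eqref{equation:mixed}.
\end{proof}

In the next two lemmas $t$ is constant, $n$ is large, confusability refers to $t$ deletions, and $\polylog n$ stands for a quantity that is at most $(\log n)^{O(1)}$. A \textit{descendant} of $\bx$ is a sequence obtained from it by at most $t$ deletions. The first lemma provides boundaries that move monotonically under a deletion, even if the deletion occurs right next to them.

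\begin{lemma}\label{lemma:boundaries}
There exist an integer $\Lambda$ with $\log^2n\le\Lambda\le\polylog n$ and a reference system with mass $1-o(1)$ and spread $\polylog n$ for which the following holds. Let $m\triangleq\lfloor n/(10\Lambda)\rfloor$ and $P_j\triangleq10\Lambda j$. Every reference $\bc$ determines integer functions $\beta_1,\ldots,\beta_{m-1}$ on binary sequences, such that for every $\bx\in\cG_\bc$, every descendant $\bv$ of $\bx$, and every $j$:
\begin{itemize}
\item[(a)] $|\beta_j(\bv)-P_j|\le\Lambda$.
\item[(b)] If $|\bv|>n-t$ and $\bv'$ results from deleting the $p$-th bit of $\bv$, then $\beta_j(\bv)-\beta_j(\bv')\in\{0,1\}$. This difference is $1$ if $p<P_j-\Lambda$, and it is $0$ if $p>P_j+\Lambda$.
\end{itemize}
\end{lemma}

These boundaries are used to define an indicator vector in which every deletion flips exactly one entry. Two confusable sequences with the same indicator vector differ in at most $t$ short pieces.

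\begin{lemma}\label{lemma:pieces}
There exist $H=\polylog n$, a reference system with mass at least $1/2$ and spread $\polylog n$, and maps $F_\bc:\cG_\bc\to\{0,1\}^{nH}$ and $\Phi_\bc:\cG_\bc\to[H]^n$, such that for any confusable $\bx,\by\in\cG_\bc$:
\begin{itemize}
\item[(a)] $d_H(F_\bc(\bx),F_\bc(\by))\le2t$.
\item[(b)] If $F_\bc(\bx)=F_\bc(\by)$, then $1\le d_H(\Phi_\bc(\bx),\Phi_\bc(\by))\le t$.
\end{itemize}
\end{lemma}

\begin{proof}(of Theorem~\ref{theorem:reduction})
Choose $C$ so that $(\log n)^C\ge H$. Color $\bx\in\cG_\bc$ by a pair, which consists of the color of $F_\bc(\bx)$ in~\eqref{equation:BCH} with $T=t$, and the color of $\Phi_\bc(\bx)$ in an optimal coloring of $[q]^n$. If confusable $\bx,\by\in\cG_\bc$ agree in the first color, then $F_\bc(\bx)=F_\bc(\by)$ by~(a), and then they disagree in the second by~(b). Now apply Lemma~\ref{lemma:reference} with $Q=(2nH)^tQ_t(n,q)$.
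\end{proof}

The alphabet in Theorem~\ref{theorem:reduction} grows with $n$, so a bound on $Q_5$ that is uniform in $q$ is required.

\begin{lemma}\label{lemma:checksum}
For every prime $q$ and every $n\ge2$, we have $Q_5(n,q)\le n^{17/6}q^{39}$.
\end{lemma}

Theorem~\ref{theorem:five} follows by taking a prime $q$ between $(\log n)^C$ and $2(\log n)^C$, since $5+\frac{17}6=\frac{47}6$. Lemmas~\ref{lemma:sparse}--\ref{lemma:checksum} are proved in Sections~\ref{section:sparse}--\ref{section:checksum}, respectively.

\section{Proof of Lemma~\ref{lemma:sparse}}\label{section:sparse}
Let $w\triangleq\lfloor n^{1-1/R}/(4\ell)\rfloor$. The assumption $4\ell\le\sqrt n$ implies that $w\ge1$, that $n/w\le8\ell n^{1/R}$, and that $w+2s\le n/3$. The references are the $n$-bit sequences, and $W(\bc|\bx)\triangleq1/\binom nw$ if $d_H(\bc,\bx)=w$, and $0$ otherwise. Let $\cG_\bc$ consist of the sequences $\bx$ at distance $w$ from $\bc$ that satisfy the following.
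\begin{itemize}
\item[(A)] In every interval of at most $\ell$ positions, $\bx$ and $\bc$ differ at most $R-1$ times.
\item[(B)] For $1\le\delta\le t$ and every interval $I\subseteq[n-\delta]$ of $L$ positions, $x_i\ne x_{i+\delta}$ for more than $L/4$ indices $i\in I$.
\end{itemize}

\textbf{Mass.} Draw $\bx$ uniformly, and draw $\bc$ according to $W(\cdot|\bx)$. Condition~(A) fails with probability at most $n\binom\ell R(w/n)^R\le4^{-R}$. For fixed $\delta$ and $I$, the bits $x_i\oplus x_{i+\delta}$, $i\in I$, are independent and uniform. By Hoeffding's inequality, (B) fails with probability at most $nt\,e^{-L/8}\le1/n$. Hence the mass is at least $1/2$.

\textbf{Spread.} Every $\by\in N[\bx]$ is within Hamming distance $2s$ of a sequence obtained from $\bx$ by $t$ deletions and $t$ insertions. There are at most $\binom nt^22^t\le(2n^2)^t$ such sequences, and every $\bc$ with $W(\bc|\by)>0$ is within distance $w+2s$ of one of them. Therefore,
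\[
\kappa\le(2n^2)^t\cdot\frac{\sum_{i\le w+2s}\binom ni}{\binom nw}\le2(2n^2)^t\cdot\frac{\binom n{w+2s}}{\binom nw}\le2(2n^2)^t\left(\frac nw\right)^{2s}.
\]

\textbf{Distance.} Let $\bx,\by\in\cG_\bc$ be confusable, and fix an alignment with at most $t$ gaps of each type and at most $2s$ mismatches. By~(A),
\begin{equation}\label{equation:local}
\bx\mbox{ and }\by\mbox{ differ at most }2(R-1)\mbox{ times in any interval of at most }\ell\mbox{ positions.}
\end{equation}
Suppose that $L$ consecutive diagonal steps match $x_i$ with $y_{i+\delta}$ for $i\in I$, where $\delta\ne0$. Then $|\delta|\le t$. We have $x_i=y_{i+\delta}$ for all but $2s$ indices $i\in I$, and by~\eqref{equation:local} we have $y_{i+\delta}=x_{i+\delta}$ for all but $2(R-1)$ of them. Since $2s+2(R-1)<L/4$, this contradicts~(B). Hence, off the main diagonal, every run of diagonal steps is shorter than $L$.

An \textit{excursion} is a part of the path that leaves the main diagonal at $(i,i)$ and first returns to it at $(i',i')$. It contains the same number $a\ge1$ of gaps of each type, and so there are at most $t$ excursions. An excursion has at most $2a-1$ diagonal runs, which gives
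\[
i'-i\le a+(2a-1)(L-1)\le\ell .
\]
By~\eqref{equation:local}, it accounts for at most $2(R-1)$ positions in which $\bx$ and $\by$ differ. Every position outside the excursions is matched with itself, and these positions account for at most $2s$ differences. Thus $d_H(\bx,\by)\le2s+2t(R-1)$.\hfill$\square$

\section{Proof of Lemma~\ref{lemma:boundaries}}\label{section:boundaries}
The reference lists short substrings of $\bx$, called \textit{anchors}, which are taken at slightly perturbed positions. The anchors reveal how far each part of a descendant has moved, and the boundaries are rounded averages of these displacements. Let
\[
h\triangleq\lceil\log n\rceil+1,\quad\Delta\triangleq2\lceil4h^2\ln n\rceil,\quad b\triangleq\lceil\log(48\Delta)\rceil,\quad K\triangleq\lceil96\ln n\rceil,\quad g\triangleq12\Delta,
\]
and let $G\triangleq\lfloor(n-t)/(Kg)\rfloor$. For large $n$ we have $b,t\le\Delta/2$ and $t<K/4$. Anchor $k\in[GK]$ owns the interval $J_k\triangleq((k-1)g,kg]$ and has the nominal position $a_k\triangleq(k-1)g+8\Delta$. Group $i\in[G]$ consists of the anchors $(i-1)K+1,\ldots,iK$.

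\subsection{The reference and its spread}
The perturbation is the binary tree noise that is used for differentially private counting~\cite{DNPR,CSS}. For every dyadic subinterval $I$ of $[2^{h-1}]$ draw an independent integer $\eta_I$ with $\Pr(\eta_I=r)$ proportional to $e^{-|r|/h}$, and let $S_k(\eta)\triangleq\sum_{I\ni k}\eta_I$. Call $\eta$ \textit{typical} if $|S_k|\le\Delta/2$ for all $k$. There are fewer than $4n$ dyadic intervals, every $k$ lies in $h$ of them, and $\Pr(|\eta_I|>4h\ln n)\le2n^{-4}$. Hence $\eta$ is typical with probability $1-o(1)$.

Given $\bx$, and given $\eta$ with $|S_k|\le\Delta$ for all $k$, draw the anchors $c_k\in\{0,1\}^b$ independently. With probability $7/8$ the anchor $c_k$ is the substring of $\bx$ that starts at $a_k+S_k$, and otherwise it is uniform. The reference $\bc$ consists of the anchors and of an independent, uniformly chosen multiple $\xi\in[0,1)$ of $n^{-t-4}$. Denote its distribution by $p_{\bx,\eta}$, and let
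\[
W(\bc|\bx)\triangleq\sum_{\eta\text{ typical}}\Pr(\eta)\,p_{\bx,\eta}(\bc),\qquad
W^+(\bc|\bx)\triangleq\sum_{\eta:\ \max_k|S_k|\le\Delta}\Pr(\eta)\,p_{\bx,\eta}(\bc).
\]

Let $\by\in N[\bx]$, and fix an alignment with at most $t$ gaps of each type and no mismatches. Locate each gap by the $\by$-coordinate of its endpoint. Let $\delta_k$ be the number of $(1,0)$ gaps minus the number of $(0,1)$ gaps that are located before $J_k$, so that $|\delta_k|\le t$. For all but $2t$ anchors, no gap is located in $J_k$, and then $y_i=x_{i+\delta_k}$ for all $i\in J_k$.

The vector $(\delta_k)$ is a sum of at most $2t$ signed indicator vectors of suffixes, and a suffix of $[2^{h-1}]$ is a disjoint union of at most $h$ dyadic intervals. Hence there is an integer vector $\zeta$ with $\sum_I|\zeta_I|\le2th$ such that $S_k(\eta+\zeta)=S_k(\eta)+\delta_k$ for all $k$ and $\eta$. It follows that $\Pr(\eta)\le e^{2t}\Pr(\eta+\zeta)$.

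For typical $\eta$, the products $p_{\by,\eta}(\bc)$ and $p_{\bx,\eta+\zeta}(\bc)$ differ in the factors of at most $2t$ anchors, and each such factor lies in $[2^{-b-3},1]$. Therefore,
\[
W(\bc|\by)\le(e\,2^{b+3})^{2t}\,W^+(\bc|\bx).
\]
Since $\sum_\bc W^+(\bc|\bx)\le1$, the spread is at most $(e\,2^{b+3})^{2t}=\polylog n$.

\subsection{Displacements}
We require that $\bx\in\cG_\bc$ satisfies the following in every group.
\begin{itemize}
\item[(G1)] At least $3K/4$ anchors $c_k$ occur in $\bx$ starting within distance $\Delta/2$ of $a_k$.
\item[(G2)] At most $K/4$ anchors $c_k$ occur in $\bx$ starting in $[a_k-6\Delta,a_k-\Delta]$.
\end{itemize}
Fix a typical $\eta$ and draw $\bx$ uniformly. The events for distinct anchors are independent, since the intervals $J_k$ are disjoint. An anchor is counted in~(G1) with probability at least $7/8$. It is independent of the bits of $\bx$ that precede position $a_k-\Delta/2$, and so it is counted in~(G2) with probability at most $(5\Delta+1)2^{-b}\le1/8$. By Hoeffding's inequality, each condition fails in a given group with probability at most $e^{-K/32}\le n^{-3}$.

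Say that anchor $k$ is \textit{seen at $d$} in a sequence $\bv$ if $c_k$ occurs in $\bv$ starting within distance $\Delta$ of $a_k+d$. For $i\in[G]$, let $u_i(\bv)$ be the least integer $d\in[-4\Delta,0]$ at which more than $K/2$ anchors of group $i$ are seen, or $0$ if there is none. Further, let $u_i(\bv)\triangleq0$ for $i\le0$, and $u_i(\bv)\triangleq|\bv|-n$ for $i>G$.

Let $\bv$ be a descendant of a sequence $\bx$ that satisfies (G1) and~(G2). All but $t$ of the intervals $J_k$ are free of deletions, and these are merely shifted to the left by at most $t$. Hence, in every group at least $3K/4-t>K/2$ anchors are seen at $0$, and at most $K/4+t<K/2$ anchors are seen at $-4\Delta$. In particular, $u_i(\bv)>-4\Delta$.

Now let a descendant $\bv'$ result from deleting the $p$-th bit of $\bv$, and let $i_0\triangleq\min\{\lceil p/(Kg)\rceil,G+1\}$. The groups before $i_0$ are not affected. In a group after $i_0$, an anchor is seen at $d\in[-4\Delta,0]$ in $\bv'$ if and only if it is seen at $d+1$ in $\bv$. Together with $u_i(\bv)>-4\Delta$, this shows that for all $i\in\mathbb Z$,
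\begin{equation}\label{equation:displacement}
u_i(\bv')-u_i(\bv)=\begin{cases}0&\mbox{if }i<i_0,\\ \varepsilon&\mbox{if }i=i_0,\\-1&\mbox{if }i>i_0,\end{cases}\qquad\mbox{for some }|\varepsilon|\le4\Delta.
\end{equation}
Note also that $(i_0-1)Kg<p\le(i_0+1)Kg$.

\subsection{Averaging and rounding}
It remains to neutralize the uncontrolled term $\varepsilon$. Let
\[
\theta\triangleq\frac{4\Delta}{4\Delta+1},\qquad D\triangleq\lceil(t+4)(4\Delta+1)\ln n\rceil,\qquad\Lambda\triangleq(D+2)Kg,
\]
so that $\sum_{r\ge1}\theta^r=4\Delta$, $\theta^D\le n^{-t-4}$, and $\log^2n\le\Lambda\le\polylog n$. Fix $j\in[m-1]$, let $i_j\triangleq P_j/(Kg)$, and define
\[
\omega_i\triangleq\frac{1-\theta}{1+\theta}\,\theta^{|i-i_j|},\qquad
\rho_j(\bv)\triangleq\sum_{i\in\mathbb Z}\omega_iu_i(\bv),\qquad
\beta_j(\bv)\triangleq P_j+\lfloor\rho_j(\bv)+\xi\rfloor .
\]
The weights $\omega_i$ sum to $1$, and hence $-4\Delta\le\rho_j(\bv)\le0$, which proves~(a). By~\eqref{equation:displacement},
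\[
\rho_j(\bv)-\rho_j(\bv')=\sum_{i>i_0}\omega_i-\varepsilon\omega_{i_0}.
\]
Since $\omega_{i_0\pm r}\ge\theta^r\omega_{i_0}$, each of the sums $\sum_{i>i_0}\omega_i$ and $\sum_{i<i_0}\omega_i$ is at least $4\Delta\omega_{i_0}\ge|\varepsilon|\omega_{i_0}$. Consequently, $\rho_j(\bv)-\rho_j(\bv')\in[0,1]$, and thus $\beta_j(\bv)-\beta_j(\bv')\in\{0,1\}$.

If $p>P_j+\Lambda$, then $i_0>i_j+D$, and the difference $\rho_j(\bv)-\rho_j(\bv')$ is at most $2\sum_{i>i_0}\omega_i\le2\theta^D$. If $p<P_j-\Lambda$, then $i_0<i_j-D$, and it is at least $1-2\sum_{i\le i_0}\omega_i\ge1-2\theta^D$. The rest of~(b) therefore follows from one more condition.
\begin{itemize}
\item[(G3)] For every descendant $\bv$ of $\bx$ and every $j$, the distance from $\rho_j(\bv)+\xi$ to the nearest integer exceeds $2n^{-t-4}$.
\end{itemize}
There are at most $2n^{t+1}$ pairs $(\bv,j)$, and each of them excludes at most five of the $n^{t+4}$ values of $\xi$. Hence (G3) fails with probability $o(1)$. Letting $\cG_\bc$ consist of the sequences that satisfy (G1)--(G3) gives mass $1-o(1)$.\hfill$\square$

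\section{Proof of Lemma~\ref{lemma:pieces}}\label{section:pieces}
Let $\operatorname{dist}(\bv,\bv')$ be the least number of insertions and deletions that transform $\bv$ into $\bv'$. It has the parity of $|\bv|+|\bv'|$, and it does not change when a common prefix or suffix is added to both sequences. A sequence of length at most $100\Lambda\log n$ has $\polylog n$ sequences within distance $4t$. Hence, the sequences of at most this length have a greedy coloring $\chi$ with $H=\polylog n$ colors, in which distinct sequences within distance $4t$ have distinct colors. Colorings of short blocks were used in a similar way in~\cite{BGZ}.

Take the system of Lemma~\ref{lemma:boundaries}, and let $P_0\triangleq0$, $\beta_0(\bv)\triangleq0$, and $\beta_m(\bv)\triangleq|\bv|$. For $j\in[m]$, \textit{cell} $j$ of $\bv$ consists of the positions in $(\beta_{j-1}(\bv),\beta_j(\bv)]$. Its \textit{zone} $Z_j(\bv)$ consists of the $\Lambda$ bits that follow position
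\[
\gamma_j(\bv)\triangleq\beta_{j-1}(\bv)+3\Lambda .
\]
By Lemma~\ref{lemma:boundaries}(a), the zone lies in $(P_{j-1}+2\Lambda,P_{j-1}+5\Lambda]$.

Append independent uniform bits $\sigma_1,\ldots,\sigma_m$ to the reference, which does not change the spread. Call cell $j$ \textit{marked} if its length is congruent to $\sigma_j$ modulo $2$. Let $L'\triangleq\lceil3\log n\rceil$, and remove $\bx$ from $\cG_\bc$ if it has $L'$ consecutive unmarked cells, or if $x_i=x_{i+\delta}$ for $L'$ consecutive indices $i$ and some $1\le\delta\le2t$. The lost mass is at most $(2t+1)n2^{-L'}=o(1)$.

Let $F_\bc(\bv)\in\{0,1\}^{[n]\times[H]}$ be the indicator vector of the set
\[
\{(j,\chi(Z_j(\bv))):\mbox{cell }j\mbox{ of }\bv\mbox{ is marked}\}.
\]
Cut $\bx\in\cG_\bc$ after position $\gamma_j(\bx)$ for every marked cell $j$. The resulting \textit{pieces} have length at most $100\Lambda\log n$. Let $\Phi_\bc(\bx)$ list their colors under $\chi$, padded with a fixed symbol to length $n$.

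\textbf{Part~(a).} Let $\bv$ and $\bv'$ be as in Lemma~\ref{lemma:boundaries}(b). The intervals $[P_j-\Lambda,P_j+\Lambda]$ are disjoint, so $\beta_j(\bv)-\beta_j(\bv')$ is nondecreasing in $j$, from $0$ at $j=0$ to $1$ at $j=m$. Hence exactly one cell $j_0$ becomes shorter by one, and all others keep their lengths. We distinguish between three cases for the zone of cell $j$.
\begin{itemize}
\item If $j>j_0$, then $\beta_{j-1}$ decreased, and so $p\le P_{j-1}+\Lambda$. The deletion precedes the zone, which moves together with $\gamma_j$. Thus $Z_j(\bv')=Z_j(\bv)$.
\item If $j<j_0$, then $\beta_{j-1}$ and $\beta_j$ did not change, and so $p\ge P_j-\Lambda$. The deletion follows the zone, and again $Z_j(\bv')=Z_j(\bv)$.
\item If $j=j_0$, then $\gamma_j$ did not change, and $\operatorname{dist}(Z_j(\bv),Z_j(\bv'))\le2$.
\end{itemize}
Cell $j_0$ is marked in exactly one of $\bv$ and $\bv'$. Therefore $F_\bc(\bv)$ and $F_\bc(\bv')$ differ in exactly one entry. Confusable $\bx,\by\in\cG_\bc$ have a common descendant, so part~(a) follows. We also obtain, for every $j$,
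\begin{equation}\label{equation:zones}
\operatorname{dist}(Z_j(\bx),Z_j(\by))\le4t\qquad\mbox{and}\qquad|\gamma_j(\bx)-\gamma_j(\by)|\le t.
\end{equation}

\textbf{Part~(b).} Suppose that $F_\bc(\bx)=F_\bc(\by)$. Then $\bx$ and $\by$ have the same marked cells, and by~\eqref{equation:zones} and the choice of $\chi$, each marked cell $j$ has the same zone $Z_j$ in both. Fix an alignment with at most $t$ gaps of each type and no mismatches.

We claim that for every marked $j$, the alignment passes through a point
\[
(\gamma_j(\bx)+r_j,\ \gamma_j(\by)+r_j)\qquad\mbox{with }0\le r_j\le\Lambda .
\]
Consider the positions $\gamma_j(\bx)+r$ of $\bx$ with $2t<r\le\Lambda-2t$. At least $(\Lambda-5t)/(2t+1)\ge L'$ consecutive ones are matched by a single diagonal run, say with the positions $\gamma_j(\by)+r+\delta$ of $\by$. By~\eqref{equation:zones} we have $|\delta|\le2t$, so these positions also lie in the zone. Thus the $r$-th and $(r+\delta)$-th bits of $Z_j$ are equal for $L'$ consecutive values of $r$. Since $\bx\in\cG_\bc$, this forces $\delta=0$, and the claim follows.

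Cutting at these points splits $\bx$ and $\by$ into substrings $\bx'_i$ and $\by'_i$ with $\sum_i\operatorname{dist}(\bx'_i,\by'_i)\le2t$. Let $\bx_i$ and $\by_i$ be the corresponding pieces. Then
\[
\bx_iB=A\bx'_i\qquad\mbox{and}\qquad\by_iB=A\by'_i,
\]
where $A$ and $B$ are prefixes of the zones at the two ends of the piece (empty at the ends of the sequence), and are the same for $\bx$ and $\by$. Hence $\operatorname{dist}(\bx_i,\by_i)=\operatorname{dist}(\bx'_i,\by'_i)$.

The lengths of corresponding cells of $\bx$ and $\by$ have equal parities, and therefore so do $|\bx_i|$ and $|\by_i|$. It follows that unequal pieces are at distance at least $2$, and so there are at most $t$ unequal pairs. There is at least one, since $\bx\ne\by$, and $\chi$ distinguishes the two pieces in each such pair. This proves part~(b).\hfill$\square$

\section{Proof of Lemma~\ref{lemma:checksum}}\label{section:checksum}
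We follow the strategy of Dumer~\cite{Dum} and of Yekhanin and Dumer~\cite{YD}, in which power sums force a low weight codeword onto a line, and norms then exclude it; see also~\cite{Yek}. The quadratic checks are of the kind that defines symmetric rank metric codes~\cite{Sch}. To save redundancy, we let cubic and quartic norms share the same check symbols.

Let $d=2e$ be the least multiple of $12$ with $q^d\ge n$, and label the $n$ coordinates by distinct elements $y\in\F_{q^d}$. Fix an $\F_q$-linear identification of $y$ with $(y^{[1]},\ldots,y^{[r]})\in(\F_{q^{12}})^r$, where $r=d/12$, and let $y^{[0]}=y^{[r+1]}=0$. Let $N_3$ and $N_4$ be the norms from $\F_{q^{12}}$ to $\F_{q^4}$ and to $\F_{q^3}$, respectively, and let $\iota:\F_{q^3}\to\F_{q^4}$ be an $\F_q$-linear injection. Color a vector $(c_y)\in\F_q^n$ by the sums
\begin{gather}
\sum_yc_y,\qquad\sum_yc_yy,\qquad\sum_yc_yy^{1+q^e},\qquad\sum_yc_yy^{1+q^{e+1}},\quad\mbox{and}\label{equation:quadratic}\\
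A_i\triangleq\sum_yc_y\left(N_3(y^{[i]})+\iota\big(N_4(y^{[i-1]})\big)\right)\quad\mbox{for }1\le i\le r+1.\label{equation:norms}
\end{gather}
The third sum in~\eqref{equation:quadratic} lies in $\F_{q^e}$. Hence the number of colors is at most
\[
q^{1+d+e+d+4(r+1)}=q^{17d/6+5}\le n^{17/6}q^{39}.
\]
By linearity, it suffices to show that these sums cannot all vanish on a vector of weight $1\le k\le5$. Assume that they do, and let $c_1,\ldots,c_k$ be the nonzero entries and $y_1,\ldots,y_k$ their labels. The first sum shows that $k\ge2$.

\textbf{The labels are collinear.} The bilinear form $B(u,v)\triangleq\sum_{j}c_ju_jv_j$ on $\F_{q^d}^k$ is nondegenerate, and the all $1$'s vector $\mathbf 1$ satisfies $B(\mathbf 1,\mathbf 1)=0$. Hence $B$ induces a nondegenerate form on $V\triangleq\mathbf 1^\perp/\langle\mathbf 1\rangle$, which has dimension $k-2\le3$. By the second sum, each vector $(y_1^{q^a},\ldots,y_k^{q^a})$ defines a class $v_a\in V$, which is nonzero since the labels are distinct. Applying the Frobenius map to the last two sums in~\eqref{equation:quadratic}, and using the symmetry of $B$, we get
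\begin{equation}\label{equation:band}
B(v_a,v_{a'})=0\quad\mbox{whenever }a'-a\equiv e-1,\ e,\mbox{ or }e+1\pmod d .
\end{equation}
Let $U$ be the span of all the $v_a$. If some $v_a$ lies in the span of $v_0,\ldots,v_{a-1}$, then that span is invariant under the Frobenius map, and so it equals $U$. Consequently, any $\dim U$ consecutive classes form a basis of $U$.

If $\dim U=3$, then by~\eqref{equation:band} the class $v_0$ is orthogonal to the basis $v_{e-1},v_e,v_{e+1}$ of $V$, which is impossible. If $\dim U=2$, then the bases $v_0,v_1$ and $v_e,v_{e+1}$ of $U$ are orthogonal to each other. Thus $U\subseteq U^\perp$, which requires $\dim V\ge4$. Therefore $\dim U=1$.

It follows that the ratios $\theta_j\triangleq(y_j-y_1)/(y_2-y_1)$ are fixed by the Frobenius map. That is, $y_j=y_1+\theta_ju$ with $u\ne0$ and distinct $\theta_j\in\F_q$. Let $M_a\triangleq\sum_jc_j\theta_j^a$. The first three sums in~\eqref{equation:quadratic} give $M_0=M_1=M_2=0$. Since $k\le5$, the Vandermonde determinant shows that $M_3$ and $M_4$ are not both zero.

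\textbf{The norms do not vanish.} As a polynomial in $\theta\in\F_q$, the norm $N_3(y_1^{[i]}+\theta u^{[i]})$ has degree at most $3$, and its coefficient of $\theta^3$ is $N_3(u^{[i]})$. The analogous statement holds for $N_4$. We distinguish between two cases.

\textbf{Case~$(1)$.} $M_3\ne0$. Let $i$ be the least index with $u^{[i]}\ne0$. Then $y_j^{[i-1]}$ does not depend on $j$, and the quartic terms in~\eqref{equation:norms} cancel since $M_0=0$. Hence $A_i=M_3N_3(u^{[i]})\ne0$.

\textbf{Case~$(2)$.} $M_3=0$ and $M_4\ne0$. Now the cubic terms cancel in every sum in~\eqref{equation:norms}. For any $i$ with $u^{[i]}\ne0$, we get $A_{i+1}=M_4\,\iota(N_4(u^{[i]}))\ne0$.

Both cases contradict the assumption, and the lemma follows.\hfill$\square$

\end{document}
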